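\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\zz}[1]{\mathbf Z^{#1}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\SG}{\operatorname{SG}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fy}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathscr S}
\newcommand{\cP}{\mathscr P}
\newcommand{\BB}{\mathbf B}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
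\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Sharp continuity and wave-front properties]{Sharp continuity and global wave-front properties for $\SG$ Fourier integral operators on $\rr d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wave-front, Fourier integral operator, modulation space, micro-local}
\subjclass[2020]{35A18, 35S30, 42B35}

\begin{document}

\begin{abstract}
We prove propagation of global wave-front sets under $\SG$ Fourier integral operators with arbitrary simple phase functions, for the largest possible range of amplitude types. Singularities move along a closed relation on the boundary of the compactified phase space, and for regular phases this relation is the smallest possible. We find necessary and sufficient conditions on the weights for these operators to be continuous on the modulation spaces $M^{p,q}$, $0<p,q\le\infty$, and for each of the three components of the corresponding wave-front set to propagate. For power weights we settle the continuity from $M^{p_1,q_1}$ to $M^{p_2,q_2}$, including all endpoints. We apply the results to hyperbolic Cauchy problems.
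\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Coriasco, Johansson and Toft \cite{CJT2}, building on \cite{Co,CoMa,Me}, attached a global wave-front set $\WF_\cB(f)$ to each $f\in\cS'(\rr d)$ and each suitable space $\cB$. Its three components $\WF^m_\cB(f)$, $m=1,2,3$, record the failure of $f$ to belong to $\cB$ through local singularities, through growth at infinity, and through oscillations at infinity. In \cite{CJT} they studied the action on these sets of the operators
\begin{equation}\label{fio}
(\op_\fy(a)f)(x)=(2\pi)^{-d/2}\int e^{i\fy(x,\xi)}a(x,\xi)\widehat f(\xi)\,d\xi ,
\end{equation}
where $\fy\in\SG^{1,1}_{1,1}$ is a regular phase function and $a\in\SG^{(\omega_0)}_{r,\rho}$. Their main result for general amplitudes, \cite[Theorem 5.17]{CJT}, reads
\begin{equation}\label{old}
\WF^m_\cC(\op_\fy(a)f)\subseteq\phi(\WF^m_\cB(f))^{\mathrm{con}} .
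\end{equation}
Here $\phi$ is the canonical transformation generated by $\fy$, and ``con'' denotes the conical hull. Three restrictions are imposed: $\phi$ preserves conical neighbourhoods (admissibility), $\fy$ is close to $\scal x\xi$ in the sense of Kumano-go, and $r,\rho\ge1/2$. The result is also conditional on continuity from $\cB$ to $\cC$. Among modulation spaces, this is verified in \cite[Theorem 4.2]{CJT} for $M^{p,q}$ with $p=q\ge1$, at the price of the weight
\begin{equation}\label{oldloss}
(\eabs x\eabs\xi)^{d|1/p-1/2|},
\end{equation}
by reduction to a theorem of Cordero, Nicola and Rodino \cite{CNR}.

In this paper we remove the three restrictions, and we determine the exact price for every $M^{p,q}$.

To explain the first point, we view wave-front sets as subsets of the boundary of the compactified phase space. The limit points of the graph of $\phi$ form a closed relation $\cR_\fy$ on this boundary. Discarding those near which $a$ decreases rapidly, we get a relation $\cR_{\fy,a}$. We prove that
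\begin{equation}\label{new}
\WF^m_\cC(\op_\fy(a)f)\subseteq\cR_{\fy,a}(\WF^m_\cB(f))
\end{equation}
whenever $\op_\fy(a)\cB\subseteq\cC$ (Theorem \ref{thm:prop}). The phase need not even be non-degenerate. We require only $\rho>0$ for $m=1$, $r>0$ for $m=2$, and both for $m=3$, and these requirements are necessary. For admissible phases \eqref{new} gives \eqref{old}. In general $\cR_\fy$ is multivalued, and for each single operator with a regular phase and $r,\rho>0$ no smaller closed relation will do (Theorem \ref{thm:opt}). For elliptic amplitudes there is a reverse inclusion (Theorem \ref{thm:ell}).

For the second point, let $0<p,q\le\infty$, let $p_0$ be the median of the three numbers $p,q,2$, and put
\begin{equation}\label{Theta}
\Theta_{p,q}(x,\xi)=\eabs x^{d|\frac1p-\frac12|}\eabs\xi^{d|\frac1q-\frac12|}\big(\eabs x^{-1}+\eabs\xi^{-1}\big)^{2d|\frac1{p_0}-\frac12|}.
\end{equation}
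If $p_0=p$, then all operators \eqref{fio} with regular phases are continuous from $M^{p,q}_{(\omega_1)}$ to $M^{p,q}_{(\omega_2)}$ if and only if $\Theta_{p,q}\omega_0\omega_2/\omega_1$ is bounded. Already for $p=q$ this improves \eqref{oldloss}, since
$$
\Theta_{p,p}(x,\xi)\asymp\Big(\frac{\eabs x}{\eabs\xi}+\frac{\eabs\xi}{\eabs x}\Big)^{d|1/p-1/2|}.
$$
If $p_0\ne p$, then boundedness is not enough. One of two summability conditions has to be added, and the resulting condition is again necessary and sufficient (Theorem \ref{thm:cont}). For example, amplitudes of order $(-d|\frac1p-\frac12|,-d|\frac1q-\frac12|)$ always give continuous operators on $M^{p,q}$, except precisely when $p<2\le q$ or $q\le2<p$. Combining the two points, we characterize the weights for which each component of the $M^{p,q}$ wave-front set propagates (Theorem \ref{thm:modWF}).

Two limitations should be noted. For different exponents in the domain and the target, our characterization (Theorem \ref{thm:four}) covers power weights only. When $d=1$, the weights in the results on modulation spaces are taken to be even in each variable.

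\medskip

The closest earlier work on \eqref{new}, besides \cite{CJT}, is by Coriasco and Schulz \cite{CoSch}. They bound the $\cS$-wave-front set of oscillatory integrals with inhomogeneous phases and $r=\rho=1$ by a stationary set at infinity, and apply this to kernels of operators. Our relation is of the same nature. For classical phases see also \cite{CoMa,CDS}. On the side of continuity, it is shown in \cite{CNR} that neither exponent in \eqref{oldloss} can be lowered among power weights. Mixed norms are treated in \cite{CNR0,CN}, and sharply by Guo and Zhao \cite{GZ}, for phases with bounded second derivatives. The paper \cite{GZ} also contains $M^p$ estimates when $\fy''_{xx}$ grows in $x$ and $\fy''_{\xi\xi}$ grows in $\xi$. These results do not cover $\SG$ phases, for which $\fy''_{xx}$ may grow in $\xi$ and $\fy''_{\xi\xi}$ in $x$.

We borrow the use of Gabor matrices from \cite{CNR0}, and dyadic decompositions and chirps as test functions from \cite{CNR}. Our main tool is a grouping of Gabor coefficients into blocks which the operators essentially permute. The idea of a norm which is invariant under Fourier integral operators goes back, in the $L^p$ theory, to Smith \cite{Sm}.

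Sections \ref{sec:prel} and \ref{sec:calc} contain the notation and the calculus that we need. Continuity is studied in Section \ref{sec:cont}. Propagation and hyperbolic problems are treated in Section \ref{sec:prop}.

\section{Preliminaries}\label{sec:prel}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the relevant parameters, and $A\asymp B$ if $A\lesssim B\lesssim A$. Estimates containing an unspecified $N$ hold for every $N$. We put $e=(1,0,\dots,0)$, and $B(x,R)$ is a ball. Throughout, $r,\rho\in[0,1]$.

\subsection{Weight functions}
The class $\cP_{r,\rho}$ consists of the smooth, positive, polynomially moderate functions $\omega$ on $\rr{2d}$ with
$$
|\partial_x^\alpha\partial_\xi^\beta\omega|\lesssim\omega\,\eabs x^{-r|\alpha|}\eabs\xi^{-\rho|\beta|}.
$$
Examples in $\cP_{1,1}$ are $\vartheta_{\mu_1,\mu_2}=\eabs x^{\mu_1}\eabs\xi^{\mu_2}$ and $\Theta_{p,q}$. In statements on modulation spaces with $d=1$, weights in $\cP_{1,1}$ are assumed to be even in each variable.

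Let $D_0=\zz d\cap[-1,1)^d$, and for $j\ge1$ let $D_j$ be the set of lattice points in $[-2^j,2^j)^d\setminus[-2^{j-1},2^{j-1})^d$. For $\nu=(j,k)$ we call $D_\nu=D_j\times D_k$ a \emph{cell}, and we put $\omega[\nu]=\omega(2^je,2^ke)$. Integrating $\nabla\log\omega$ along paths, we get for $\omega\in\cP_{1,1}$
\begin{equation}\label{slow}
\omega\asymp\omega[\nu]\ \text{ where }\eabs x\asymp2^j,\ \eabs\xi\asymp2^k,\qquad \omega[\nu']\lesssim2^{C|\nu-\nu'|}\omega[\nu].
\end{equation}

\subsection{Modulation spaces}
For $z=(x,\xi)$ let $g_z(y)=e^{i\scal y\xi}g(y-x)$. Fix $0\le g\in C_0^\infty([-\frac34,\frac34]^d)$ with $\sum_{x\in\zz d}g(\cdot-x)^2=(2\pi)^{-d}$, and define $h$ by $\widehat h=g$. Both $\{g_z\}$ and $\{h_z\}$, $z\in\zz{2d}$, are Parseval frames. For sequences on $\zz{2d}$ we put
$$
\nm c{p,q}=\big\Vert\,\nm{c(x,\xi)}{\ell^p_x}\big\Vert_{\ell^q_\xi},\qquad \nm cp=\nm c{p,p}.
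$$
For $0<p,q\le\infty$, the modulation space $M^{p,q}_{(\omega)}$ consists of the $f\in\cS'$ for which $\nm{\{\omega(z)(f,g_z)\}}{p,q}$ is finite. Using $h$ in place of $g$ gives an equivalent quasi-norm, and this definition agrees with the usual one \cite{GaSa,Gr}. The frame expansions converge weakly in $\cS'$. We also use Bessel's inequality for $\{\psi_z\}$, valid for every $\psi\in\cS$.

\subsection{Pseudo-differential operators and $\SG$ symbol classes}
For $\omega\in\cP_{r,\rho}$, the class $\SG^{(\omega)}_{r,\rho}$ consists of the smooth $a$ with
$$
|\partial_x^\alpha\partial_\xi^\beta a|\lesssim\omega\,\eabs x^{-r|\alpha|}\eabs\xi^{-\rho|\beta|}.
$$
For $\omega=\vartheta_{\mu_1,\mu_2}$ we write $\SG^{\mu_1,\mu_2}_{r,\rho}$, and we put $S^0=\SG^{0,0}_{0,0}$. The symbol $a$ is \emph{elliptic} if $|a|\gtrsim\omega$ outside a compact set. For $r,\rho>0$, a series with terms in $\SG^{(\omega\vartheta_{-nr,-n\rho})}_{r,\rho}$, $n\ge0$, has an asymptotic sum \cite[Proposition 2.3]{CJT}.

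We put $\op(a)=a(x,D)$, and call an operator \emph{regularizing} if its kernel is in $\cS$. A vector space $\cS\subseteq\cB\subseteq\cS'$ is \emph{$\SG$-admissible} if it is invariant under $\op(\SG^{0,0}_{1,1})$. This holds for $\cS$. It holds for all $M^{p,q}_{(\omega)}$, because the Gabor matrices of these operators decay rapidly off the diagonal.

\section{Calculus for generalised FIOs of $\SG$ type}\label{sec:calc}

\subsection{Phase functions and operators}
A real $\fy\in\SG^{1,1}_{1,1}$ is a \emph{simple phase} if $\eabs{\fy'_x}\asymp\eabs\xi$ and $\eabs{\fy'_\xi}\asymp\eabs x$. It is \emph{regular} if also $|\det\fy''_{x\xi}|\gtrsim1$. In that case, by Hadamard's theorem, $x\mapsto\fy'_\xi(x,\xi)$ and $\xi\mapsto\fy'_x(x,\xi)$ are uniformly bi-Lipschitz diffeomorphisms (see \cite{Cor1,CNR}). The canonical transformation is then defined by
$$
\phi(\fy'_\xi(x,\eta),\eta)=(x,\fy'_x(x,\eta)).
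$$

For a simple phase, the type I operator $\op_\fy(a)$ and the type II operator $\op_\fy(a)^*$ are continuous on $\cS$ and on $\cS'$. The usual proof, by integration by parts with $\eabs{\fy'_\xi}^{-2}(1+\scal{\fy'_\xi}{D_\xi})$ and its analogue in $x$, applies to all $r,\rho\ge0$.

\subsection{Localized $L^2$ estimates}
The following lemma is known \cite{RuSu,CoTo}. We include the short proof.

\begin{lemma}\label{L2}
If $\fy$ is regular, then $\op_\fy(a)$ is bounded on $L^2$, uniformly for $a$ in bounded subsets of $S^0$.
\end{lemma}

\begin{proof}
Split $a$ by a smooth partition of unity into pieces supported near $(n,l)\in\zz{2d}$, and let $T_{n,l}$ be the corresponding operators. Then $T_{n,l}T_{n',l'}^*=0$ unless $|l-l'|\lesssim1$. The kernel of this product is an integral in $\xi$ with phase $\fy(x,\xi)-\fy(x',\xi)$. The gradient of this phase has size $\asymp|x-x'|$, and its higher derivatives are $O(|x-x'|)$. Hence the product has norm $O(\eabs{n-n'}^{-N})$. The same argument in $x$ applies to $T_{n,l}^*T_{n',l'}$, and the Cotlar--Stein lemma gives the result.
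\end{proof}

Let $\ell_1,\ell_2\ge1$ and $z_0=(y_0,\eta_0)$. We let $\nm f{z_0,N}$ be the sum of the norms $\nm{Z_1\cdots Z_nf}{L^2}$, $0\le n\le N$, where each $Z_i$ is a component of $(x-y_0)/\ell_1$ or of $(D-\eta_0)/\ell_2$.

\begin{prop}\label{local}
Let $\fy$ be regular, and let $\ell_1/\ell_2\asymp\eabs{y_0}/\eabs{\eta_0}$. Then
$$
\nm{\op_\fy(a)f}{\phi(z_0),N}\lesssim\nm f{z_0,N},\qquad f\in\cS,
$$
uniformly in $z_0$, $\ell_1$, $\ell_2$, and in $a$ in bounded subsets of $S^0$.
\end{prop}

\begin{proof}
Let $\phi(z_0)=(x_0,\xi_0)$, so that $\eabs{x_0}\asymp\eabs{y_0}$. We claim that there are matrices $M_i(x,\eta)$, uniformly bounded in $S^0$, such that
\begin{align}
\frac{x-x_0}{\ell_1}&=M_1\frac{\fy'_\xi(x,\eta)-y_0}{\ell_1}+M_2\frac{\eta-\eta_0}{\ell_2},\label{div1}\\
\frac{\fy'_x(x,\eta)-\xi_0}{\ell_2}&=M_3\frac{x-x_0}{\ell_1}+M_4\frac{\eta-\eta_0}{\ell_2}.\label{div2}
\end{align}
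Since $\fy''_{x\xi}\in S^0$, Taylor's formula gives $\fy'_x(x,\eta)-\fy'_x(x,\eta_0)=M_4(\eta-\eta_0)$. Next put $G(x)=\fy'_x(x,\eta_0)-\xi_0$. We write $G=M(x-x_0)$, using Taylor's formula where $|x-x_0|\le\eabs{x_0}/2$, and $M=G\,{}^t(x-x_0)/|x-x_0|^2$ where $|x-x_0|\ge\eabs{x_0}/4$. We glue the two by a cutoff at scale $\eabs{x_0}$. All derivatives of $M$ are $O(\eabs{\eta_0}/\eabs{x_0})=O(\ell_2/\ell_1)$, and \eqref{div2} follows.

In the same way, $\fy'_\xi(x_0,\eta)-y_0=(\ell_1/\ell_2)M_5(\eta-\eta_0)$. Finally, let $F=\fy'_\xi(x,\eta)-\fy'_\xi(x_0,\eta)$. Then $|F|\asymp|x-x_0|$ and $F=M_6(x-x_0)$, where $M_6\in S^0$ has a bounded inverse for $|x-x_0|\le\delta$, for some $\delta>0$. Gluing $M_6^{-1}$ with $(x-x_0)\,{}^tF/|F|^2$, we get $x-x_0=M_1F$. This gives \eqref{div1} with $M_2=-M_1M_5$.

Now we use the identities
\begin{align*}
(D-\xi_0)\op_\fy(a)&=\op_\fy\big((\fy'_x-\xi_0)a+D_xa\big),\\
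\op_\fy(a)(x-y_0)&=\op_\fy\big((\fy'_\xi-y_0)a+D_\xi a\big),\\
\op_\fy(a)(D-\eta_0)&=\op_\fy\big((\eta-\eta_0)a\big).
\end{align*}
Let $Z'$ be one of the operators attached to $\phi(z_0)$. By the claim, $Z'\op_\fy(a)$ is a finite sum of terms $\op_\fy(b)Z$. Here $b$ is bounded in $S^0$, and $Z$ is the identity or one of the operators attached to $z_0$. We iterate and apply Lemma \ref{L2}.
\end{proof}

\subsection{Elliptic FIOs and parametrices}
For a regular phase there is, by \cite{Cor1} (see \cite[Theorem 3.16]{CJT}), a symbol $c_*\in\SG^{0,0}_{1,1}$ such that $\op_\fy(1)^*\op_\fy(c_*)-I$ is regularizing. From this we get parametrices for all positive types.

\begin{prop}\label{param}
Let $\fy$ be regular, $r,\rho>0$, and let $a\in\SG^{(\omega_0)}_{r,\rho}$ be elliptic. Then $\op_\fy(b)^*\op_\fy(a)-I$ is regularizing for some $b\in\SG^{(1/\omega_0)}_{r,\rho}$.
\end{prop}

\begin{proof}
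We first show that for $b\in\SG^{(\omega)}_{r,\rho}$, modulo regularizing operators,
\begin{equation}\label{comp}
\op_\fy(b)^*\op_\fy(a)=\op_\fy(1)^*\op_\fy(c),\qquad c-a\overline b\in\SG^{(\omega\omega_0\vartheta_{-r,-\rho})}_{r,\rho}.
\end{equation}
On the Fourier side both operators have kernels of the form
$$
I(s)=(2\pi)^{-d}\int e^{i(\fy(x,\eta)-\fy(x,\zeta))}s(x,\eta,\zeta)\,dx,
$$
with $s=s_0=a(x,\eta)\overline{b(x,\zeta)}$ and $s=c(x,\eta)$, respectively. Where $|\eta-\zeta|\gtrsim\eabs\eta$, each integration by parts gains $(\eabs\eta+\eabs\zeta)^{-1}\eabs x^{-r}$, so this region contributes a Schwartz kernel. We may therefore insert a cutoff $\chi(\eta,\zeta)$ to $|\eta-\zeta|\le\delta\eabs\eta$. There $\fy'_x(x,\eta)-\fy'_x(x,\zeta)=M(\eta-\zeta)$, where $M^{-1}$ is an $\SG$ symbol of order zero if $\delta$ is small.

Given $s_n$, put $c_n(x,\eta)=s_n(x,\eta,\eta)$ and write $s_n-c_n=\scal{\eta-\zeta}{s_n'}$ by Taylor's formula. Integration by parts gives
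$$
I(\chi s_n)=I(\chi c_n)+I(\chi s_{n+1}),\qquad s_{n+1}=-\scal{D_x}{{}^tM^{-1}s_n'}.
$$
Each step lowers the polynomial order by $(r,\rho)$. Moreover $c_n$ is a differential expression in $s_0$ at $\zeta=\eta$, and lies in $\SG^{(\omega\omega_0\vartheta_{-nr,-n\rho})}_{r,\rho}$. Thus $c\sim\sum c_n$ satisfies \eqref{comp}.

Now take $\overline{b_0}=c_*/a$ outside a compact set. By \eqref{comp}, the resulting $c$ differs from $c_*$ by a symbol of order $(-r,-\rho)$. We remove this error by dividing it by $a$ in the same way, and continue. An asymptotic sum of the corrections gives $b$.
\end{proof}

\section{Continuity on modulation spaces}\label{sec:cont}

In this section $p,q\in(0,\infty]$, $u=1/p$, $v=1/q$, and $\omega_0,\omega_1,\omega_2\in\cP_{1,1}$. We put
$$
\kappa_{j,k}=(\omega_0\omega_2/\omega_1)[j,k],\qquad\sigma_{j,k}=\kappa_{j,k}\,\Theta_{p,q}[j,k].
$$
Since $|u-v|=|u-\frac12|+|v-\frac12|-2|\frac1{p_0}-\frac12|$, we have
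\begin{equation}\label{sigma}
\sigma_{j,k}\asymp
\begin{cases}
\kappa_{j,k}\,2^{jd|u-v|}\,2^{(k-j)d|v-1/2|},&j\le k,\\
\kappa_{j,k}\,2^{kd|u-v|}\,2^{(j-k)d|u-1/2|},&j\ge k.
\end{cases}
\end{equation}

\begin{defn}\label{condC}
Let $1/s=|1/p-1/p_0|$. The triple $(\omega_0,\omega_1,\omega_2)$ satisfies \emph{condition} (C) if the following hold:
\begin{enumerate}
\item[(a)] $\sup_{j,k}\sigma_{j,k}<\infty$;
\item[(b)] if $p<2\le q$ or $q\le2<p$, then $\displaystyle\sup_k\sum_{0\le j\le k}\sigma_{j,k}^s<\infty$;
\item[(c)] if $p<q<2$ or $2<q<p$, then $\displaystyle\sup_{k,n}\sum_{j\ge0,\ n\le k-j\le2n}\sigma_{j,k}^s<\infty$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:cont}
Let $r,\rho\in[0,1]$. The following are equivalent:
\begin{enumerate}
\item $\op_\fy(a)$ is continuous from $M^{p,q}_{(\omega_1)}$ to $M^{p,q}_{(\omega_2)}$ for every regular $\fy$ and every $a\in\SG^{(\omega_0)}_{r,\rho}$;
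\item condition {\rm(C)} holds.
\end{enumerate}
In this case $\op_\fy(a)^*$ is also continuous from $M^{p,q}_{(\omega_1)}$ to $M^{p,q}_{(\omega_2)}$.
\end{thm}

No invariance of the weights under $\fy$ is assumed. For the next result we put
$$
\Gamma(p_1,p_2)=\Big(\frac12-\frac1{p_1}\Big)_++\Big(\frac1{p_2}-\frac12\Big)_+ .
$$

\begin{thm}\label{thm:four}
Let $p_1,p_2,q_1,q_2\in(0,\infty]$ and $r,\rho\in[0,1]$. Then $\op_\fy(a)$ is continuous from $M^{p_1,q_1}$ to $M^{p_2,q_2}$ for every regular $\fy$ and every $a\in\SG^{\mu_1,\mu_2}_{r,\rho}$ if and only if:
\begin{enumerate}
\item $\mu_1\le-d\,\Gamma(p_1,p_2)$, with strict inequality if $p_1>p_2$;
\item $\mu_2\le-d\,\Gamma(q_1,q_2)$, with strict inequality if $q_1>q_2$;
\item at least one of these two inequalities is strict if $p_2<2\le q_1$ or $q_2\le2<p_1$.
\end{enumerate}
\end{thm}

The rest of the section contains the proofs.

\subsection{Block estimates}
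For $\nu=(j,k)$ put $\ell_1=2^{(j-k)_+}$ and $\ell_2=2^{(k-j)_+}$. A \emph{block} of $D_\nu$ is a non-empty intersection of $D_\nu$ with the product of two half-open dyadic cubes, of sides $\ell_1$ and $\ell_2$. A block has at most $2^{d|j-k|}$ points. If $j\le k$, its points have the same $x$-coordinate. For $c$ supported in a cell, let $\nm c{\cH^t}$ be the $\ell^t$ norm, over the blocks $Q$, of $\nm c{\ell^2(Q)}$. If $c$ has at most $L$ non-zero entries in each block, then
\begin{equation}\label{Ht}
\nm c{\cH^t}\le L^{(1/2-1/t)_+}\nm ct,\qquad\nm ct\le L^{(1/t-1/2)_+}\nm c{\cH^t}.
\end{equation}

\begin{prop}\label{block}
Let $\fy$ be regular, $a\in\SG^{(\omega_0)}_{0,0}$, and $A(z',z)=(\op_\fy(a)h_z,g_{z'})$. Let $A_{\nu'\nu}$ be the restriction of this matrix to $D_{\nu'}\times D_\nu$. For every $t\in(0,\infty]$,
$$
\nm{A_{\nu'\nu}}{\cH^t\to\cH^t}\lesssim\omega_0[\nu]\,2^{-N|\nu-\nu'|}.
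$$
The same holds for the adjoint matrix.
\end{prop}

\begin{proof}
For $z=(y,\eta)$ and $z'=(x,\xi)$, up to a factor of constant modulus,
\begin{equation}\label{entry}
A(z',z)=\iint e^{i(\fy(x',\eta')-\scal{x'}\xi-\scal y{\eta'})}a(x',\eta')g(x'-x)g(\eta'-\eta)\,dx'd\eta'.
\end{equation}
Hence $A_{\nu'\nu}$ is unchanged if $a$ is cut off smoothly to a fixed neighbourhood of $D_{j'}\times D_k$. By \eqref{slow}, we may then assume that $a/K$ is bounded in $S^0$, where $K=\omega_0[\nu]2^{C|\nu-\nu'|}$.

Choose a point $z_Q$ in each block $Q$. For blocks $Q\subseteq D_\nu$ and $Q'\subseteq D_{\nu'}$, put $\delta=1+\dist(\phi(z_Q),Q')$, with the distance taken in the norm $|x|/\ell_1+|\xi|/\ell_2$ of $\nu$. We have $(x-y)\psi_z=(x\psi)_z$ and $(D-\eta)\psi_z=(D\psi)_z$. These identities and Bessel's inequality give
$$
\Big\Vert\sum_{z\in Q}c(z)h_z\Big\Vert_{z_Q,N}\lesssim\nm c2,\qquad
\delta^N\nm{(f,g_{z'})}{\ell^2(Q')}\lesssim\nm f{\phi(z_Q),N}.
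$$
By Proposition \ref{local}, the norm $\alpha(Q',Q)$ of $A:\ell^2(Q)\to\ell^2(Q')$ is $O(K\delta^{-N})$.

The form of \eqref{entry} and the family of blocks are invariant under the exchange of $(x,\xi)$ with $(\eta,y)$, when the arguments of $\fy$ and $a$ are exchanged as well. Hence also $\alpha(Q',Q)\lesssim K\delta_*^{-N}$, where $\delta_*=1+\dist(\phi^{-1}(z_{Q'}),Q)$ is measured in the norm of $\nu'$.

The components of $\phi(z_Q)$ are $O(2^j)$ and $O(2^k)$, while $\ell_1\le2^j$ and $\ell_2\le2^k$. Therefore $\delta\gtrsim2^{\max(j'-j,k'-k)}$, and likewise $\delta_*\gtrsim2^{\max(j-j',k-k')}$. Together,
$$
\alpha(Q',Q)\lesssim\omega_0[\nu]\,2^{-N|\nu-\nu'|}(\delta\delta_*)^{-N}.
$$
For fixed $Q$, at most $O(2^{C|\nu-\nu'|}n^{2d})$ blocks $Q'$ have $\delta\le n$. The same holds for fixed $Q'$ and $\delta_*$. Schur's test applied to $\alpha^{\min(1,t)}$ gives both assertions.
\end{proof}

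\subsection{Sufficiency of condition (C)}\label{suff}
By \eqref{slow} we may replace the weights by their values $\omega[\nu]$ on the cells. We have to show that the matrix $B$ with $B_{\nu'\nu}=\omega_2[\nu']A_{\nu'\nu}/\omega_1[\nu]$ is bounded on $\ell^{p,q}$. We use only Proposition \ref{block}, so the proof also covers $\op_\fy(a)^*$.

Decompose $B$ according to the shift $n_*=\nu'-\nu$. The factor $2^{-N|n_*|}$ absorbs all constants of size $2^{C|n_*|}$ and permits summation over $n_*$. So we fix $n_*$ and allow such constants. Different values of $k$ then have disjoint frequency supports, both in the domain and in the target, and we may fix $k$ too.

Write $B_j=B_{(j,k)+n_*,(j,k)}$, $\kappa_j=\kappa_{j,k}$, $\sigma_j=\sigma_{j,k}$ and $L_j=2^{d|j-k|}$. Let $c=\sum c_j$, with $c_j$ supported in $D_{(j,k)}$ and $\nm c{p,q}=1$. By Proposition \ref{block} and \eqref{Ht},
\begin{equation}\label{Bj}
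\nm{B_j}{\cH^t\to\cH^t}\lesssim\kappa_j,\qquad\nm{B_j}{\ell^t\to\ell^t}\lesssim\kappa_jL_j^{|1/t-1/2|}.
\end{equation}
The ranges of the $B_j$ have disjoint supports.

We pass from $\ell^{p,q}$ to $\ell^t$, apply \eqref{Bj}, and pass back. H\"older's inequality in $x\in D_j$, in $j$ and in $\xi\in D_k$ gives, for any set $J$ of indices,
\begin{equation}\label{holder}
\Big\Vert\sum_{j\in J}B_jc_j\Big\Vert_{p,q}\lesssim
\Big\Vert\big\{\kappa_j\,2^{jd|\frac1t-u|}\,2^{kd|\frac1t-v|}L_j^{|\frac1t-\frac12|}\big\}_{j\in J}\Big\Vert_{\ell^{s_t}},
\end{equation}
where $1/s_t=|1/t-u|$. (The inequality in $x$ and $j$ is used in the domain if $t\le p$, and in the target if $t\ge p$.) For $J=\{j>k\}$ we take $t=p$, and the right side is $\asymp\sup\sigma_j$ by \eqref{sigma}. For $J=\{j\le k\}$ we take $t=p_0$, and it is $\asymp\nm{\sigma_j}{\ell^s(J)}$. This completes the proof except in case (c), where it remains to treat $j\le k$.

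In case (c) we split according to the size of the frequency rows. Given a sequence $c'$ with finitely many rows, order its frequencies so that $\nm{c'(\cdot,\xi)}{\ell^p}$ is non-increasing. Let $\rk(\xi)\ge1$ be the position of $\xi$. Then
\begin{equation}\label{cheb}
\nm{c'(\cdot,\xi)}{\ell^p}\le\rk(\xi)^{-v}\nm{c'}{p,q}.
\end{equation}
We split the $j$-th part of $c'$ into three pieces, marked $1,2,3$, on which respectively
$$
\rk\le L_j^{1/2},\qquad L_j^{1/2}<\rk\le L_j^4,\qquad\rk>L_j^4 .
$$
The set $J(\xi)$ of those $j$ for which $\xi$ belongs to the second piece lies in a range $n\le k-j\le8n$. So (c) gives $\nm{\sigma_j}{\ell^s(J(\xi))}\lesssim1$.

\smallskip
\emph{The case $2<q<p$.} We split $c'=c$. The piece $c_j^1$ has at most $L_j^{1/2}$ non-zero entries in each block, and $\nm{c_j}q\lesssim2^{jd(v-u)}$. By \eqref{Ht} and \eqref{Bj},
$$
\nm{B_jc^1_j}{p,q}\le\nm{B_jc_j^1}{\cH^q}\lesssim\kappa_jL_j^{(1/2-v)/2}2^{jd(v-u)}\asymp\sigma_jL_j^{-(1/2-v)/2}.
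$$
By \eqref{cheb}, $\nm{c_j^3}p\le L_j^{-4v(1-q/p)}=L_j^{-4(v-u)}$. So \eqref{Bj} with $t=p$ gives
$$
\nm{B_jc_j^3}{p,q}\lesssim2^{kd(v-u)}\kappa_jL_j^{1/2-u}L_j^{-4(v-u)}\asymp\sigma_jL_j^{-2(v-u)}.
$$
Both bounds decay geometrically in $k-j$. Finally, by \eqref{Bj} with $t=q$ and H\"older's inequality,
$$
\Big\Vert\sum_jB_jc_j^2\Big\Vert_{p,q}^q\lesssim\sum_\xi\sum_{j\in J(\xi)}\sigma_j^q\nm{c_j(\cdot,\xi)}{\ell^p}^q\lesssim\sum_\xi\nm{c(\cdot,\xi)}{\ell^p}^q=1 .
$$

\smallskip
\emph{The case $p<q<2$.} We split $c'=\sum c'_j$, where $c'_j=B_jc_j$, and put $Z=\nm{c'}{p,q}<\infty$. We have $\sum\nm{c_j}q^q\le1$ and $\nm{c'_j}{\cH^q}\lesssim\kappa_j\nm{c_j}q$. By \eqref{Ht},
$$
\nm{c_j'^1}{p,q}\lesssim2^{jd(u-v)}L_j^{(v-1/2)/2}\kappa_j\asymp\sigma_jL_j^{-(v-1/2)/2}.
$$
H\"older's inequality in $x$ and in $j\in J(\xi)$, followed by \eqref{Bj}, gives
$$
\Big\Vert\sum_jc_j'^2\Big\Vert_{p,q}^q\lesssim\sum_j\big(\sigma_j^{-1}2^{jd(u-v)}\nm{c'_j}q\big)^q\lesssim\sum_j\nm{c_j}q^q\le1 .
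$$
Also $\nm{c'_j}p\lesssim\kappa_jL_j^{u-1/2}2^{kd(u-v)}\lesssim L_j^{2(u-v)}$. So by \eqref{cheb},
$$
\nm{c_j'^3}{p,q}^q\le(ZL_j^{-4v})^{q-p}\nm{c'_j}p^p\lesssim Z^{q-p}L_j^{-2p(u-v)}.
$$
Summing over $j$ we get $Z\lesssim1+Z^{1-p/q}$, and hence $Z\lesssim1$. This proves that (2) implies (1) in Theorem \ref{thm:cont}. \qed

\subsection{Necessity of condition (C)}\label{nec}
We prove a more precise statement, which is needed in Section \ref{sec:prop}. Let (C$_1$) mean that $\sup_k\sigma_{0,k}<\infty$, let (C$_2$) mean that $\sup_j\sigma_{j,0}<\infty$, and let (C$_3$) be condition (C).

\begin{prop}\label{counter}
If {\rm(C$_m$)} fails, then there are a regular phase $\fy$ and $a\in\SG^{(\omega_0)}_{1,1}$ such that $\op_\fy(a)$ is not continuous from $M^{p,q}_{(\omega_1)}$ to $M^{p,q}_{(\omega_2)}$. On $\supp a$, the variable $x$ is bounded if $m=1$, the variable $\xi$ is bounded if $m=2$, and $\min(|x|,|\xi|)$ tends to infinity with $|(x,\xi)|$ if $m=3$.
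\end{prop}

We first describe the test functions. A \emph{box} of width $\ell\ge1$ and centre $(x,\xi)\in\zz{2d}$ is the set $S$ of lattice points in $\{x\}\times B(\xi,\ell/4)$ or in $B(x,\ell/4)\times\{\xi\}$. A \emph{packet} on $S$ is a function $f$ with
$$
\nm f{L^2}=1,\qquad|(f,g_z)|\lesssim\ell^{-d/2}\eabs{\dist(z,S)}^{-N},
$$
with uniform constants. Packets have the following two properties.

\begin{enumerate}
\item[(P1)] If $f_i$ are packets on boxes $S_i$ of widths $\ell_i$, then
$$
\Big\Vert\sum c_if_i\Big\Vert_{M^{p,q}_{(\omega)}}\lesssim\Big\Vert\omega\sum|c_i|\ell_i^{-d/2}1_{S_i}\Big\Vert_{p,q}.
$$
\item[(P2)] For each packet there are $\gtrsim\ell^d$ points $z$, within a fixed distance $C_0$ of $S$, at which $|(f,g_z)|\gtrsim\ell^{-d/2}$. We call them \emph{good points}.
\end{enumerate}
Indeed, (P1) follows from $\eabs{\dist(\cdot,S)}^{-N}\le1_S*\eabs\cdot^{-N}$ and Young's inequality. For (P2), note that $\sum|(f,g_z)|^2=1$. The points farther than $C_0$ from $S$ contribute at most $1/2$ if $C_0$ is large. The remaining $O(\ell^d)$ terms are each $O(\ell^{-d})$, and (P2) follows.

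Fix $\gamma\in C_0^\infty(B(0,1/8))$ with $\nm\gamma{L^2}=1$, and put $\gamma_\lambda(y)=\gamma(y)e^{i\lambda|y|^2/2}$. The Fourier transform of the Gaussian chirp and non-stationary phase give, for $|\lambda|\ge1$,
\begin{equation}\label{chirp}
|\partial^\alpha\widehat{\gamma_\lambda}(\xi)|\lesssim|\lambda|^{-d/2}\eabs{\dist(\xi,B(0,|\lambda|/4))}^{-N}.
\end{equation}
Since $g$ is constant on $\supp\gamma$, the function $(\gamma_\lambda)_z$, $z\in\zz{2d}$, is a packet of width $|\lambda|$ (width $1$ if $\lambda=0$) with centre $z$. Its coefficients vanish except at the $x$-coordinate of $z$. By \eqref{chirp}, $\widehat{\gamma_\lambda}$ is a packet of the same width, extended in the $x$-direction.

\begin{proof}[Proof of Proposition \ref{counter}]
Let $\chi_0,\chi\in C_0^\infty(B(e,1/4))$ be real, with $\chi_0=1$ on $B(e,1/8)$ and $\chi=1$ on $\supp\chi_0$. Fix a small negative power $\ep$ of $2$. Let $E$ be a set of indices $\nu=(j,k)$. For $\nu\in E$, let $P_\nu$ and $\widetilde P_\nu$ be real polynomials of degree at most two, such that the coefficients of $2^{-j-k}P_\nu(2^j\cdot)$ and $2^{-j-k}\widetilde P_\nu(2^k\cdot)$ are $O(\ep)$. Put
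\begin{align*}
\fy(x,\xi)&=\scal x\xi+\sum_{\nu\in E}\chi(2^{-j}x)\chi(2^{-k}\xi)\big(P_\nu(x)+\widetilde P_\nu(\xi)\big),\\
a(x,\xi)&=\sum_{\nu\in E}\omega_0[\nu]\chi_0(2^{-j}x)\chi_0(2^{-k}\xi).
\end{align*}
The terms have disjoint supports. So $a\in\SG^{(\omega_0)}_{1,1}$, and $\fy$ is regular if $\ep$ is small, with uniform bounds. Moreover
\begin{equation}\label{model}
T=\op_\fy(a)=\sum_{\nu\in E}\omega_0[\nu]\,\chi_0(2^{-j}x)e^{iP_\nu(x)}\,\chi_0(2^{-k}D)e^{i\widetilde P_\nu(D)}.
\end{equation}
We fix a large power $\lambda_0$ of $2$, and then large integers $j_0$ and $i_0$. We use only indices with $j,k\ge j_0$ and $|j-k|\ge i_0$. We give three lower bounds for the norm $\Vert T\Vert$ from $M^{p,q}_{(\omega_1)}$ to $M^{p,q}_{(\omega_2)}$.

In each of them, upper bounds for the test functions come from (P1), and lower bounds from the good points. At a good point of one packet, every other packet either has coefficient zero, or occurs with a factor of the same modulus and has its box at distance $\gtrsim\lambda$, where $\lambda\ge\lambda_0$ is the chirp rate. The other packets then contribute $O(\lambda^{-N})$ times that factor, which is harmless for large $\lambda_0$.

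In Steps 1 and 2, $k$ is fixed, the indices of $E$ on level $k$ are $(j,k)$ with $j\in J\subseteq[j_0,k-i_0]$, and $\widetilde P_\nu=0$. We put $X_j=2^je+(\zz d\cap[0,\ep2^j)^d)$. The test functions are sums $\sum c_jF_j$, where $F_j$ is supported in $B(2^je,2^j/8)$ and its packets have frequencies in $B(2^ke,2^k/16)$. By \eqref{chirp} and \eqref{model},
$$
T\sum c_jF_j=\sum\omega_0[j,k]c_je^{iP_{j,k}}F_j
$$
up to an error which is $O(2^{-Nk})\max|c_j|$ in $\cS$. The main terms have norm $\gtrsim2^{-Ck}\max|c_j|$, so the error can be ignored for large $k$.

\smallskip
\emph{Step 1: $q$ is not strictly between $p$ and $2$.} Let $\theta_j>0$ with $\sum_{j\in J}\theta_j\le1$. Let $\lambda_j$ be the largest power of $2$ not exceeding $\max(\lambda_0,\ep\theta_j^{1/d}2^{k-j})$. For large $i_0$ we have $\sum(\ep2^j\lambda_j)^d\le(\ep2^k)^d$. Dyadic cubes with sides $\ep2^j\lambda_j$ can therefore be placed disjointly in $[0,\ep2^k)^d$, largest first. So there are $\zeta_j\in\zz d$, $|\zeta_j|\lesssim\ep2^k$, such that the cubes of side $\lambda_j$ centred at
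$$
2^ke+\zeta_j+\lambda_j(x-2^je),\qquad x\in X_j,\ j\in J,
$$
have disjoint interiors. Put
$$
f_j=\sum_{x\in X_j}\gamma_{(x,2^ke)},\qquad R_j(y)=\tfrac12\lambda_j|y-2^je|^2+\scal{\zeta_j}y .
$$
Here $\gamma_{(x,\xi)}$ is the time-frequency shift of $\gamma$. The packets of all the $f_j$ have the same frequency. Those of $e^{iR_j}f_j$ have width $\lambda_j$ and lie over the disjoint cubes above. Hence
\begin{equation}\label{pair1}
\begin{aligned}
\Big\Vert\sum c_jf_j\Big\Vert_{M^{p,q}_{(\omega)}}&\asymp\big\Vert\omega[j,k]c_j2^{jdu}\big\Vert_{\ell^p},\\
\Big\Vert\sum c_je^{iR_j}f_j\Big\Vert_{M^{p,q}_{(\omega)}}&\asymp\big\Vert\omega[j,k]c_j2^{jdv}\lambda_j^{d(v-1/2)}\big\Vert_{\ell^q},
\end{aligned}
\end{equation}
for all $p$ and $q$. Note that $\lambda_j^d\gtrsim\theta_j2^{d(k-j)}$.

If $v\ge\max(u,\frac12)$, we take $P_{j,k}=R_j$ and $F_j=f_j$. If $v\le\min(u,\frac12)$, we take $P_{j,k}=-R_j$ and $F_j=e^{iR_j}f_j$. After rescaling $c_j$ we get, respectively,
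$$
\nm{c_j\theta_j^{v-1/2}\sigma_{j,k}}{\ell^q}\lesssim\Vert T\Vert\,\nm{c_j}{\ell^p},\qquad
\nm{c_j\theta_j^{1/2-v}\sigma_{j,k}}{\ell^p}\lesssim\Vert T\Vert\,\nm{c_j}{\ell^q}.
$$
With $J=\{j\}$ and $\theta_j=1$ this gives $\Vert T\Vert\gtrsim\sigma_{j,k}$. In case (b) we take $\theta_j$ proportional to $\sigma_{j,k}^s$. The converse of H\"older's inequality then gives $\Vert T\Vert\gtrsim\nm{\sigma_{j,k}}{\ell^s(J)}$.

\smallskip
\emph{Step 2: $q$ is strictly between $p$ and $2$.} Let $n\ge i_0$, and suppose that $n\le k-j\le3n/2$ for $j\in J$. Put
$$
\lambda_j=\ep2^{k-j},\qquad\Lambda=\max_J\lambda_j,\qquad m_j=\Lambda/\lambda_j .
$$
The $m_j$ are distinct powers of $2$, and $2m_j\le2^{1+n/2}\le\ep2^n$. For $x\in X_j$ and $l\in\zz d\cap[m_j,2m_j)^d$, let
$$
\xi(x,l)=2^ke+\lambda_j(x-2^je)+(\lambda_j+1)l .
$$
These frequencies are all distinct. Indeed $\xi(x,l)\equiv l$ modulo $\ep2^n$, and this determines $l$, then $j$, then $x$. Put
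$$
f_j=\sum_{x,l}\gamma_{(x,\xi(x,l))},\qquad R_j(y)=\tfrac12\lambda_j|y-2^je|^2 .
$$
The packets of $e^{-iR_j}f_j$ have width $\lambda_j$ and centres $(x,2^ke+(\lambda_j+1)l)$. For each $x$ their boxes are disjoint and have $\asymp\Lambda^d$ points in total. All their frequencies are within $O(\Lambda)$ of $2^ke$. Hence
\begin{align*}
\Big\Vert\sum c_jf_j\Big\Vert_{M^{p,q}_{(\omega)}}&\asymp\Lambda^{dv}\big\Vert\omega[j,k]c_j2^{jdv}\lambda_j^{-dv}\big\Vert_{\ell^q},\\
\Big\Vert\sum c_je^{-iR_j}f_j\Big\Vert_{M^{p,q}_{(\omega)}}&\lesssim\Lambda^{dv}\big\Vert\omega[j,k]c_j2^{jdu}\lambda_j^{-d/2}\big\Vert_{\ell^p}.
\end{align*}
If $p<q$, the last inequality can be reversed, because on the good points $\nm\cdot{p,q}\gtrsim\Lambda^{d(v-u)}\nm\cdot p$.

For $2<q<p$ we take $P_{j,k}=R_j$ and $F_j=e^{-iR_j}f_j$. For $p<q<2$ we take $P_{j,k}=-R_j$ and $F_j=f_j$. In both cases the converse of H\"older's inequality gives $\Vert T\Vert\gtrsim\nm{\sigma_{j,k}}{\ell^s(J)}$.

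\smallskip
\emph{Step 3: a single index with $j\ge k+i_0$.} Put $\lambda=\ep2^{j-k}$, $\lambda'=\ep^{-2}\lambda$, and
$$
P_\nu(x)=\frac{|x-2^je|^2}{2\lambda'},\qquad\widetilde P_\nu(\xi)=\frac\lambda2|\xi-2^ke|^2 .
$$
For $l\in\zz d\cap[0,\ep^22^k)^d$ let $x_l=2^je+\lambda'l$. Let $\eta_l=2^ke$ if $q\le p$, and $\eta_l=2^ke-l$ otherwise. Let $\widehat G=\gamma_\lambda$ if $p\le2$, and $\widehat G=\gamma$ otherwise. Put
$$
F=\sum_lG_{(x_l,\eta_l)},\qquad f=e^{-i\widetilde P_\nu(D)}F .
$$
By \eqref{model}, $Tf=\omega_0[\nu]e^{iP_\nu}F$ on $B(2^je,2^j/8)$, and the good points involve only this ball.

The function $f$ is a sum of packets with centres $(x_l+\lambda(\eta_l-2^ke),\eta_l)$. They have width $1$ if $p\le2$, and width $\lambda$ otherwise. Since $\lambda'\ge\lambda$, multiplication by $e^{i|y|^2/(2\lambda')}$ preserves the estimates \eqref{chirp} for $G$. So $e^{iP_\nu}F$ is a sum of packets with centres $(x_l,\eta_l+l)$, of width $\lambda$ if $p\le2$, and width $1$ otherwise.

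In both sums the positions are $\gtrsim\lambda'$ apart. In one sum the frequencies coincide, and in the other they are distinct. By our choices,
$$
\Vert T\Vert\gtrsim\kappa_{j,k}\,\lambda^{d|u-1/2|}\,2^{kd\max(u,v)}2^{-kd\min(u,v)}\asymp\sigma_{j,k}.
$$

\smallskip
\emph{Step 4: choice of $E$.} By \eqref{slow}, a bounded shift of $(j,k)$ changes $\sigma_{j,k}$ by a bounded factor. If (C$_1$) fails, we take $E=\{(j_0,k);\ k\ge j_0+i_0\}$ and use Step 1 or 2. If (C$_2$) fails, we take $E=\{(j,j_0);\ j\ge j_0+i_0\}$ and use Step 3.

If (a) fails, then $\sigma$ is unbounded along a sequence with $\min(j,k)\to\infty$ and $|j-k|\ge i_0$. If (a) holds and (b) or (c) fails, then the sums remain unbounded after any fixed number of terms has been removed. Also, a window in (c) is covered by two windows as in Step 2. In each case we can choose finite sets $J_n\times\{k_n\}$ as in Steps 1--3, with $k_n$ strictly increasing and $\min J_n\to\infty$, for which the lower bounds tend to infinity. We let $E$ be their union.
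\end{proof}

Since $\SG^{(\omega_0)}_{1,1}\subseteq\SG^{(\omega_0)}_{r,\rho}$, Theorem \ref{thm:cont} is proved.

\subsection{Different Lebesgue exponents}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Put $\delta_1=\mu_1+d\Gamma(p_1,p_2)$ and $\delta_2=\mu_2+d\Gamma(q_1,q_2)$.

\emph{Sufficiency.} First let $p_1=p_2=p$ and $q_1=q_2=q$. Then
$$
\sigma_{j,k}\asymp2^{j\delta_1+k\delta_2-2d|1/p_0-1/2|\min(j,k)}.
$$
So (C) holds when $\delta_1,\delta_2\le0$, unless $\delta_1=\delta_2=0$ in case (b). This is the assertion.

In general, let $p$ be the median of $p_1,p_2,2$, and let $q$ be the median of $q_1,q_2,2$. Then
$$
\Gamma(p_1,p_2)=(1/p_2-1/p_1)_++|1/p-1/2|,
$$
and similarly for $q$. We factor through weighted spaces $M^{p,q}$. If $p_1\le p_2$, the embeddings in the first exponent cost nothing. If $p_1>p_2$, they cost any power of $\eabs x$ larger than $d(1/p_2-1/p_1)$, by H\"older's inequality. The same holds for $q$ and $\eabs\xi$.

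This leaves the case where $\delta_1=\delta_2=0$, $p_1\le p_2$, $q_1\le q_2$, and $(p,q)$ is in case (b). By (3), either $p>2$ and $q_1\le2<q_2$, or $p<2$ and $q_1<2\le q_2$. In both cases $q=2$ and $\kappa_{j,k}\asymp2^{-jd|u-1/2|}$. In the notation of Subsection \ref{suff}, the terms with $j>k$ are bounded on $\ell^{p,2}$ by \eqref{holder}. Let $j\le k$.

In the first case, choose $t$ with $2<t\le\min(p,q_2)$. Each block lies over one point $x$, so Minkowski's inequality gives $\nm{c_j}{\cH^t}\le\nm{c_j}{t,2}$. Hence
$$
\nm{B_jc_j}{p,q_2}\le\nm{B_jc_j}{\cH^t}\lesssim\kappa_j\nm{c_j}{t,2}\lesssim2^{-jd(1/2-1/t)}\nm{c_j}{p,2}.
$$
In the second case, choose $t$ with $\max(p,q_1)\le t<2$. Minkowski's inequality now goes the other way, and
$$
\nm{B_jc_j}{p,2}\lesssim2^{jd(u-1/t)}\nm{B_jc_j}{\cH^t}\lesssim2^{-jd(1/t-1/2)}\nm{c_j}{p,q_1}.
$$
Both bounds are summable in $j$. Since $q_1\le q_2$, we can then sum in $k$.

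\emph{Necessity.} We use \eqref{model} with $E=\{(j_0,k);\ k\ge j_0+i_0\}$ and $\widetilde P_\nu=0$. Put $\lambda_k=\ep2^{k-j_0}$ if $q_1>2$, and $\lambda_k=0$ otherwise. Put $\lambda'_k=\ep2^{k-j_0}$ if $q_2<2$, and $\lambda'_k=0$ otherwise. Let
$$
P_\nu(y)=\tfrac12(\lambda_k'-\lambda_k)|y-2^{j_0}e|^2 .
$$
Let $f$ be the sum over $K\le k\le2K$ of the packets $(\gamma_{\lambda_k})_{(2^{j_0}e,2^ke)}$, each normalized in $M^{p_1,q_1}$. Then $T$ replaces $\lambda_k$ by $\lambda_k'$ and multiplies the $k$-th term by $\omega_0[\nu]\asymp2^{k\mu_2}$. The errors, and the interactions between different packets, are $O(2^{-NK})$. By (P1) and (P2), continuity implies
$$
\big\Vert\{2^{k\delta_2}\}_{K\le k\le2K}\big\Vert_{\ell^{q_2}}\lesssim K^{1/q_1}.
$$
This gives (2).

For (1), we exchange the roles of $x$ and $\xi$. We take $E=\{(j,j_0)\}$ and $P_\nu=0$, put the chirps in $\widetilde P_\nu$ and $\widehat f$, and choose them according to $p_1$ and $p_2$. The packets now have centres $(2^je,2^{j_0}e)$, so the same argument gives $\nm{\{2^{j\delta_1}\}_{K\le j\le2K}}{\ell^{p_2}}\lesssim K^{1/p_1}$.

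Finally, let $\delta_1=\delta_2=0$, so that $p_1\le p_2$ and $q_1\le q_2$. The first norm in \eqref{pair1} does not depend on $q$, and the second does not depend on $p$. So if $q_2\le2<p_1$, the example of Step 1 for $(p,q)=(p_1,q_2)$ applies. If $p_2<2\le q_1$, the example for $(p,q)=(p_2,q_1)$ applies. In both cases $\sigma_{j,k}\asymp1$, so (b) fails. This gives (3).
\end{proof}

\section{Propagation results for global wave-front sets}\label{sec:prop}

\subsection{Global wave-front sets}
Let $\BB=\rr d\cup\mathbf S^{d-1}$ be the radial compactification, with the metric induced by $x\mapsto x/\eabs x$. The boundary $W$ of $\BB\times\BB$ is the union of
$$
W_1=\rr d\times\mathbf S^{d-1},\qquad W_2=\mathbf S^{d-1}\times\rr d,\qquad W_3=\mathbf S^{d-1}\times\mathbf S^{d-1}.
$$
Closures of supports are taken in $\BB\times\BB$.

Let $\cB$ be $\SG$-admissible. A point $w\in W$ is outside $\WF_\cB(f)$ if $\op(c)f\in\cB$ for some $c\in\SG^{0,0}_{1,1}$ which equals $1$ near $w$. The set $\WF_\cB(f)$ is compact, and we put $\WF^m_\cB(f)=\WF_\cB(f)\cap W_m$. These are the sets of \cite{CJT2,CJT}, with rays identified with points at infinity. Partitions of unity and the standard $\SG$ calculus give the following facts (cf.\ \cite{CJT2}).
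\begin{enumerate}
\item[(W1)] If $c\in\SG^{0,0}_{1,1}$ vanishes near $\WF_\cB(f)$, then $\op(c)f$ and $\op(c)^*f$ belong to $\cB$. In particular, $\WF_\cB(f)=\emptyset$ if and only if $f\in\cB$.
\item[(W2)] In the definition, $\op(c)$ may be replaced by $\op(c)^*$.
\end{enumerate}
As in \cite{CJT}, we put $\mathbb I_1=[0,1]\times(0,1]$, $\mathbb I_2=(0,1]\times[0,1]$ and $\mathbb I_3=\mathbb I_1\cap\mathbb I_2$.

\subsection{Action of generalised FIOs on global wave-front sets}

\begin{defn}
Let $\fy$ be a simple phase, and put
$$
\iota(x,\eta)=\big((x,\fy'_x(x,\eta)),(\fy'_\xi(x,\eta),\eta)\big)\in\BB^2\times\BB^2 .
$$
A pair $(w',w)\in W\times W$ is outside $\cR_{\fy,a}$ if it has a neighbourhood $U$ such that $a(z)=O(\eabs z^{-N})$ on $\iota^{-1}(U)$ for every $N$. We put $\cR_\fy=\cR_{\fy,1}$. For a relation $\cR$, we let $\cR(K)$ be the set of $w'$ with $(w',w)\in\cR$ for some $w\in K$.
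\end{defn}

Thus $\cR_{\fy,a}$ is closed, and $\cR_\fy$ is the set of limit points of $\iota(z)$ as $|z|\to\infty$. We have $\cR_{\fy,a}\subseteq\cR_\fy$, with equality if $a$ is elliptic. Since $\fy$ is simple, $\cR_\fy$ relates points of $W_m$ only to points of $W_m$.

\begin{thm}\label{thm:prop}
Let $m\in\{1,2,3\}$, $(r,\rho)\in\mathbb I_m$, $\omega_0\in\cP_{r,\rho}$ and $a\in\SG^{(\omega_0)}_{r,\rho}$. Let $\fy$ be a simple phase, let $\cB$ and $\cC$ be $\SG$-admissible, and let $f\in\cS'$.
\begin{enumerate}
\item If $\op_\fy(a)\cB\subseteq\cC$, then $\WF^m_\cC(\op_\fy(a)f)\subseteq\cR_{\fy,a}(\WF^m_\cB(f))$.
\item If $\op_\fy(a)^*\cC\subseteq\cB$, then $\WF^m_\cB(\op_\fy(a)^*f)\subseteq\cR_{\fy,a}^{-1}(\WF^m_\cC(f))$.
\end{enumerate}
\end{thm}

The proof rests on the following lemma.

\begin{lemma}\label{smooth}
Let $\fy$ be simple, $a\in\SG^{(\omega_0)}_{r,\rho}$, and $b,c\in\SG^{0,0}_{1,1}$. Assume that $\overline{\supp c}\times\overline{\supp b}$ does not meet $\cR_{\fy,a}$. If $r=0$, assume that the space variable is bounded on one of the two supports. If $\rho=0$, assume the same for the frequency variable. Then $\op(c)^*\op_\fy(a)\op(b)^*$ is regularizing.
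\end{lemma}

\begin{proof}
After a Fourier transform in the target, the kernel is a constant times
$$
K(\xi,y)=\iint e^{i(\fy(x,\eta)-\scal x\xi-\scal y\eta)}\,\overline{c(x,\xi)}\,a(x,\eta)\,\overline{b(y,\eta)}\,dxd\eta .
$$
To justify the computations, we multiply $a$ by cutoffs tending to $1$; the estimates are uniform in these cutoffs. Derivatives of $K$ are integrals of the same form with polynomial factors. So it suffices to show that $K$ decreases rapidly.

Let $\theta\in C_0^\infty(B(0,1))$, with $0\le\theta\le1$ and $\theta=1$ on $B(0,1/2)$. For small $\delta>0$ put
$$
\theta_1=\theta\Big(\frac{\fy'_x(x,\eta)-\xi}{\delta\eabs\eta}\Big),\qquad
\theta_2=\theta\Big(\frac{\fy'_\xi(x,\eta)-y}{\delta\eabs x}\Big).
$$
These are $\SG^{0,0}_{1,1}$ symbols in $(x,\eta)$, uniformly in $(\xi,y)$. We have $\eabs\xi\asymp\eabs\eta$ on $\supp\theta_1$, and $\eabs y\asymp\eabs x$ on $\supp\theta_2$. We split the integral into four parts.

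In the part with $\theta_1\theta_2$, the point $\iota(x,\eta)$ is within $O(\delta)$ of $\overline{\supp c}\times\overline{\supp b}$. By compactness, $a$ decreases rapidly on this set if $\delta$ is small. Hence the integrand decreases rapidly in all variables.

On $\supp(1-\theta_1)$ we have $|\fy'_x-\xi|\gtrsim\eabs\eta+\eabs\xi$. Each integration by parts in $x$ therefore gains $(\eabs\eta+\eabs\xi)^{-1}\eabs x^{-r}$. On $\supp(1-\theta_2)$, each integration by parts in $\eta$ gains $(\eabs x+\eabs y)^{-1}\eabs\eta^{-\rho}$. Neither operation affects the type of the estimates in the other variable. In the part with $(1-\theta_1)(1-\theta_2)$ we use both, and obtain rapid decay in all variables.

In the part with $(1-\theta_1)\theta_2$ we integrate by parts in $x$, and obtain rapid decay in $\xi$ and $\eta$. Here $\eabs y\asymp\eabs x$. If $r>0$, we also have rapid decay in $x$ and $y$. If $r=0$, both are bounded by assumption. The part with $\theta_1(1-\theta_2)$ is symmetric.
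\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
Let $T=\op_\fy(a)$, $K=\WF_\cB(f)$, and $w'\in W_m\setminus\cR_{\fy,a}(K)$. The compact set $\{w'\}\times K$ does not meet the closed set $\cR_{\fy,a}$. So there are $c,b\in\SG^{0,0}_{1,1}$, with $c=1$ near $w'$ and $b=1$ near $K$, which satisfy the support condition of Lemma \ref{smooth}. If $m=1$ we can take $x$ bounded on $\supp c$, and if $m=2$ we can take $\xi$ bounded there. Since $(r,\rho)\in\mathbb I_m$, the lemma applies, and
$$
\op(c)^*Tf=\op(c)^*T\op(1-b)^*f\mod\cS .
$$
By (W1), $\op(1-b)^*f\in\cB$. So the right side is in $\cC$, and $w'\notin\WF_\cC(Tf)$ by (W2). This proves (1). For (2) we argue in the same way, with the roles of $b$ and $c$ exchanged, using that the adjoint $\op(b)T^*\op(c)$ is regularizing.
\end{proof}

\begin{rem}\label{rem:adm}
Suppose that $\fy$ is $m$-admissible in the sense of \cite[Definition 5.10]{CJT}. As $(y,\eta)$ tends to the point of $W_m$ represented by $(y_0,\eta_0)$, the image $\phi(y,\eta)$ then tends to the point represented by $\phi(y_0,\eta_0)$. So $\cR_\fy$ is the graph of the map induced by $\phi$ on $W_m$, and Theorem \ref{thm:prop} contains \cite[Theorems 5.17 and 5.18]{CJT}.
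\end{rem}

\begin{rem}
The condition $(r,\rho)\in\mathbb I_m$ is necessary. Let $\fy=\scal x\xi$, so that $\cR_\fy$ is the diagonal, and let $a(\xi)=\sum_{n\ge1}2^{-n}e^{-in\xi_1}\in\SG^{0,0}_{1,0}$. The operator maps $\delta_0$ to $\sum2^{-n}\delta_{ne}$. With $\cB=\cC=\cS$, the inclusion fails for $m=1$. It also fails for $m=3$, because wave-front sets are closed. Conjugating by the Fourier transform, we get an amplitude in $\SG^{0,0}_{0,1}$ for which it fails for $m=2$ and $m=3$.
\end{rem}

Next we show that the relation is optimal for each operator. As in \cite{CoSch} and \cite[Theorem 8.1.4]{Ho}, we use a lacunary series.

\begin{thm}\label{thm:opt}
Let $\fy$ be regular, $r,\rho>0$ and $a\in\SG^{(\omega_0)}_{r,\rho}$. For a dense set of pairs $(w',w)\in\cR_{\fy,a}$, and for all pairs if $a$ is elliptic, there is $f\in\cS'$ with
$$
\WF_\cS(f)=\{w\},\qquad\WF_\cS(\op_\fy(a)f)=\{w'\}.
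$$
Hence $\cR_{\fy,a}$ is the smallest closed relation $\cR$ on $W$ such that $\WF_\cS(\op_\fy(a)f)\subseteq\cR(\WF_\cS(f))$ for all $f\in\cS'$.
\end{thm}

\begin{proof}
Put $T=\op_\fy(a)$. Consider the limits $(w',w)$ of sequences
$$
\iota(x_n,\eta_n)=((x_n,\xi_n),(y_n,\eta_n))
$$
such that $\Lambda_n=\eabs{x_n}\eabs{\eta_n}\ge2^n$ and $|a(x_n,\eta_n)|\ge\Lambda_n^{-N_0}$ for some $N_0$. By definition and compactness these limits are dense in $\cR_{\fy,a}$. If $a$ is elliptic they exhaust it. Fix such a sequence, with $n$ large, and put $\ep_n=1/\log\Lambda_n$. With $\theta$ as above, define
$$
\widehat{f_n}(\eta)=e^{-i\fy(x_n,\eta)}\,\overline{a(x_n,\eta)}\,\theta\Big(\frac{\eta-\eta_n}{\ep_n\eabs{\eta_n}}\Big).
$$
Then $Tf_n(x_n)$ is a positive multiple of $\int|a(x_n,\eta)|^2\theta\,d\eta$. Since $\nabla a$ is polynomially bounded, $Tf_n(x_n)\ge\Lambda_n^{-N_1}$ for some $N_1$.

Call a sequence \emph{negligible} if it is $O(\Lambda_n^{-N})$ in every Schwartz seminorm. We integrate by parts in three integrals.
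\begin{itemize}
\item In $f_n(y)$, for $|y-y_n|\ge C\ep_n\eabs{x_n}$, the phase has $\eta$-gradient $\gtrsim|y-y_n|$. Each step gains $\ep_n^{-1}|y-y_n|^{-1}\eabs{\eta_n}^{-\rho}$.
\item In $Tf_n(x)$, for $|x-x_n|\ge\ep_n\eabs{x_n}$, the phase $\fy(x,\eta)-\fy(x_n,\eta)$ has $\eta$-gradient $\asymp|x-x_n|$. Each step gains $\ep_n^{-1}|x-x_n|^{-1}\eabs{\eta_n}^{-\rho}$.
\item In the Fourier transform of $\theta((x-x_n)/(2\ep_n\eabs{x_n}))Tf_n(x)$, for $|\xi-\xi_n|\ge C\ep_n\eabs{\eta_n}$, the phase has $x$-gradient $\gtrsim|\xi-\xi_n|$. Each step gains $\ep_n^{-1}|\xi-\xi_n|^{-1}\eabs{x_n}^{-r}$.
\end{itemize}
Each gain is $O(\ep_n^{-2}\Lambda_n^{-\min(r,\rho)})$. So, up to negligible terms, $f_n$, $\widehat{f_n}$, $Tf_n$ and $\widehat{Tf_n}$ are supported within distance $O(\ep_n)$ in $\BB$ of $y_n$, $\eta_n$, $x_n$ and $\xi_n$, respectively.

It follows that $f=\sum c_n\Lambda_n^{N_1+1}f_n$ converges in $\cS'$ for every $c\in\ell^\infty$, and depends continuously on $c$. A point of $W$ other than $w$ is separated from $w$ by a cutoff $\chi(x)$ or $\chi(D)$, and this cutoff maps $f$ into $\cS$. Thus $\WF_\cS(f)\subseteq\{w\}$, and likewise $\WF_\cS(Tf)\subseteq\{w'\}$.

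Suppose that $Tf\in\cS$ for all $c$. By the closed graph theorem, $\Lambda_n^{N_1+1}Tf_n$ would be bounded in $\cS$. This contradicts the lower bound at $x_n$. So for some $c$ neither $Tf$ nor $f$ is in $\cS$, and both inclusions are equalities.
\end{proof}

\begin{example}
Let $d=1$, $\ep>0$, and $\fy(x,\xi)=x\xi+\ep\eabs\xi\sin\log\eabs\xi$. This phase is regular, and for small $\ep$ it satisfies the Kumano-go condition of \cite{CJT}. The relation $\cR_\fy$ relates $(x,\pm\infty)$ to $(y,\pm\infty)$ exactly when $|x-y|\le\sqrt2\,\ep$. By Theorem \ref{thm:opt}, a single singularity can be sent by $\op_\fy(1)$ to any point of an interval. So no map describes the propagation.
\end{example}

\begin{thm}\label{thm:ell}
Let $\fy$ be regular, $r,\rho>0$, and let $a\in\SG^{(\omega_0)}_{r,\rho}$ be elliptic. Let $\cB$ and $\cC$ be $\SG$-admissible, with $\op_\fy(b)^*\cC\subseteq\cB$ for all $b\in\SG^{(1/\omega_0)}_{r,\rho}$. Then
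$$
\WF^m_\cB(f)\subseteq\cR_\fy^{-1}(\WF^m_\cC(\op_\fy(a)f)),\qquad f\in\cS'.
$$
If also $\op_\fy(a)\cB\subseteq\cC$, and $\cR_\fy$ is the graph of a bijection on $W_m$, then
$$
\WF^m_\cC(\op_\fy(a)f)=\cR_\fy(\WF^m_\cB(f)).
$$
\end{thm}

\begin{proof}
By Proposition \ref{param}, $f=\op_\fy(b)^*\op_\fy(a)f$ modulo $\cS$. Now apply both parts of Theorem \ref{thm:prop}.
\end{proof}

A mapping hypothesis from $\cC$ to $\cB$ is needed here, as the identity from $L^2$ to $H^{-1}$ shows. The equality in \cite[Theorem 5.14]{CJT} should be read with such a hypothesis.

We can now characterize the modulation spaces for which each component propagates.

\begin{thm}\label{thm:modWF}
Let $m\in\{1,2,3\}$, $(r,\rho)\in\mathbb I_m$, $p,q\in(0,\infty]$ and $\omega_0,\omega_1,\omega_2\in\cP_{1,1}$. Put $\cB=M^{p,q}_{(\omega_1)}$ and $\cC=M^{p,q}_{(\omega_2)}$. Then
\begin{equation}\label{modincl}
\WF^m_\cC(\op_\fy(a)f)\subseteq\cR_{\fy,a}(\WF^m_\cB(f))
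\end{equation}
holds for every regular $\fy$, every $a\in\SG^{(\omega_0)}_{r,\rho}$ and every $f\in\cS'$, if and only if
\begin{itemize}
\item $(\omega_0\omega_2/\omega_1)(0,\xi)\lesssim\eabs\xi^{-d|1/q-1/2|}$, when $m=1$;
\item $(\omega_0\omega_2/\omega_1)(x,0)\lesssim\eabs x^{-d|1/p-1/2|}$, when $m=2$;
\item condition {\rm(C)} holds, when $m=3$.
\end{itemize}
\end{thm}

\begin{proof}
The three conditions are (C$_1$), (C$_2$) and (C$_3$). For $m=3$, sufficiency follows from Theorems \ref{thm:cont} and \ref{thm:prop}.

Let $m=1$ and $w'\in W_1$. Put $a_0=\chi(x)a$, where $\chi\in C_0^\infty$ equals $1$ near the base point of $w'$. Then $a_0\in\SG^{(\omega_0\vartheta_{-N,0})}_{r,\rho}$. By \eqref{slow} and (C$_1$), we have $2^{-Nj}\sigma_{j,k}\lesssim2^{-j}$ for large $N$. So $\op_\fy(a_0)\cB\subseteq\cC$ by Theorem \ref{thm:cont}, and \eqref{modincl} holds for $a_0$. No pair in $\cR_{\fy,a-a_0}$ has first entry $w'$. So $w'\notin\WF_\cS(\op_\fy(a-a_0)f)$, by Theorem \ref{thm:prop} for the pair $(\cS,\cS)$. Since $\cR_{\fy,a_0}\subseteq\cR_{\fy,a}$, the inclusion follows. For $m=2$ we use $a_0=\chi(\xi)a$, with $\chi=1$ on a sufficiently large ball, and $2^{-Nk}\sigma_{j,k}\lesssim2^{-k}$.

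Conversely, suppose that (C$_m$) fails, and take $\fy$ and $a$ from Proposition \ref{counter}. The operator $\op_\fy(a)$ is continuous on $\cS'$. By the closed graph theorem there is $f\in\cB$ with $\op_\fy(a)f\notin\cC$. The support condition gives $\cR_{\fy,a}\subseteq W_m\times W_m$. By Theorem \ref{thm:prop} for $(\cS,\cS)$, the non-empty set $\WF_\cC(\op_\fy(a)f)$ is therefore contained in $W_m$. Since $\WF_\cB(f)=\emptyset$, the inclusion \eqref{modincl} fails.
\end{proof}

\subsection{Applications to $\SG$-hyperbolic problems}
Let $L$ be an $\SG$-classical hyperbolic operator of order $n$, with constant multiplicities and of Levi type, as in \cite[Subsection 5.3]{CJT}. Let $l$ be the largest multiplicity. By \cite{Cor2,CoPa}, for small $|t|$ the solution of $LU=0$, $D_t^kU(0)=U_k\in\cS'$, is given modulo $\cS$ by a finite sum
$$
U(t)=\sum_i\sum_{k=0}^{n-1}\op_{\fy_i(t)}(a_{ik}(t))U_k,\qquad a_{ik}(t)\in\SG^{l-k-1,l-k-1}_{1,1}.
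$$
The regular phases $\fy_i(t)$ solve the eikonal equations of the characteristic roots. Applying Theorems \ref{thm:cont} and \ref{thm:modWF} to each term, we get the following.

\begin{cor}
Let $p,q\in(0,\infty]$ and $\omega,\widetilde\omega_k\in\cP_{1,1}$. Assume that each triple $(\vartheta_{l-k-1,l-k-1},\widetilde\omega_k,\omega)$ satisfies {\rm(C$_m$)}. Put $\cB_k=M^{p,q}_{(\widetilde\omega_k)}$ and $\cC=M^{p,q}_{(\omega)}$. Then, for small $|t|$,
$$
\WF^m_\cC(U(t))\subseteq\bigcup_i\bigcup_{k=0}^{n-1}\cR_{\fy_i(t)}\big(\WF^m_{\cB_k}(U_k)\big).
$$
If {\rm(C)} holds for each triple and $U_k\in\cB_k$ for all $k$, then $U(t)\in\cC$.
\end{cor}

When $p$ lies between $q$ and $2$, and in particular when $p=q$, one may take $\widetilde\omega_k=\omega\,\vartheta_{l-k-1,l-k-1}\,\Theta_{p,q}$.

\end{document}
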